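\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\at}{at}

\title[Classification of spherical Bruhat intervals]{Polytopal invariance and the classification\\ of spherical Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Libedinsky attached a polytope to each pair of dominant weights $\mu\le\lambda$ and proved that its isometry class determines Lusztig's $q$-weight multiplicity $K_{\lambda\mu}(q)$. He conjectured that it determines the whole corresponding Bruhat interval in the affine Weyl group. We prove this conjecture, and we classify these intervals up to poset isomorphism, across all Dynkin types. If $\lambda-\mu=\sum m_i\alpha_i$, a complete invariant consists of the nonzero $m_i$, together with the Cartan integers and the coordinates of $\lambda$ at those nodes, truncated at $2m_i-1$. In simply laced types, two intervals are isomorphic if and only if their polytopes are isometric. In general the invariant is strictly coarser than the isometry class, and it still determines $K_{\lambda\mu}(q)$.
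\end{abstract}

\maketitle

\section{Introduction}

The $q$-analogues of weight multiplicities belong both to the character theory of semisimple Lie algebras and to the Kazhdan--Lusztig theory of affine Weyl groups. One may therefore ask two questions about a coincidence between them: which part of the root data is responsible for it, and whether it comes from an isomorphism of Bruhat intervals.

Let $\Phi$ be a reduced root system with simple roots $\alpha_i$ ($i\in S$) and Weyl group $W$. For dominant weights $\mu\le\lambda$, Lusztig \cite{Lus} defined
\begin{equation}\label{eq:K}
K^\Phi_{\lambda\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\,\mathcal P_q\bigl(w(\lambda+\rho)-(\mu+\rho)\bigr),
\end{equation}
where $\sum_\gamma\mathcal P_q(\gamma)e^{\gamma}=\prod_{\alpha>0}(1-qe^\alpha)^{-1}$. Let $\Wa=\Z\Phi\rtimes W$ be the group generated by the reflections in the hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle=k$, $k\in\Z$. Put
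\[
A^+=\{v: 0<\langle v,\alpha^\vee\rangle<1\text{ for all }\alpha>0\},\qquad A^-=-A^+,\qquad \theta(\nu)=\nu+A^+,
\]
and identify $x\in\Wa$ with the alcove $xA^-$. By the Lusztig--Kato theorem \cite{Lus,Kato}, $K^\Phi_{\lambda\mu}$ is, up to normalization, the Kazhdan--Lusztig polynomial of the Bruhat interval $[\theta(\mu),\theta(\lambda)]$. We call such intervals \emph{spherical}.

Libedinsky \cite{Lib} introduced the polytope
\[
P^\Phi_{\mu,\lambda}=(\mu+C)\cap(\lambda-C)\cap(\overline D-\rho),
\]
where $C$ is the cone spanned by the positive roots, $\overline D$ is the closed dominant chamber, and long roots have length $\sqrt2$. His main theorem says that isometric polytopes give equal polynomials. His Conjecture~1 (stated there for the dual root system) says that they give isomorphic intervals. We prove the conjecture and find the exact condition under which two spherical intervals are isomorphic.

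Write $\nu_i=\langle\nu,\alpha_i^\vee\rangle$ for a weight $\nu$, and $c_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$ for $i\ne j$. Write $\beta=\lambda-\mu=\sum_i m_i\alpha_i$ and $I=\{i:m_i>0\}$.

\begin{definition}
The \emph{skeleton} of $(\Phi,\mu,\lambda)$ is the set $I$ together with the integers
\[
m_i,\qquad \bar\lambda_i=\min(\lambda_i,\,2m_i-1),\qquad \bar c_{ij}=\min(c_{ij},\,2m_i-1)\qquad(i,j\in I,\ j\neq i).
\]
An isomorphism of skeletons is a bijection $I\to I'$ preserving these integers.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Phi,\Phi'$ be irreducible, of any types and ranks, and let $\mu\le\lambda$ and $\mu'\le\lambda'$ be dominant weights. Consider the statements:
\begin{enumerate}
\item[(a)] the polytopes $P^\Phi_{\mu,\lambda}$ and $P^{\Phi'}_{\mu',\lambda'}$ are isometric;
\item[(b)] the two skeletons are isomorphic;
\item[(c)] the intervals $[\theta(\mu),\theta(\lambda)]$ and $[\theta(\mu'),\theta(\lambda')]$ are isomorphic as posets;
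\item[(d)] $K^\Phi_{\lambda\mu}(q)=K^{\Phi'}_{\lambda'\mu'}(q)$.
\end{enumerate}
Then
\[
\mathrm{(a)}\Longrightarrow\mathrm{(b)}\Longleftrightarrow\mathrm{(c)}\Longrightarrow\mathrm{(d)}.
\]
Moreover, \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent if $\Phi$ and $\Phi'$ are simply laced, and also if every simple root has coefficient at least $2$ in $\lambda-\mu$ and in $\lambda'-\mu'$.
\end{theorem}

The implication (a)$\Rightarrow$(d) is \cite[Theorem~1]{Lib}, and (a)$\Rightarrow$(c) is \cite[Conjecture~1]{Lib}. The equivalence (b)$\Leftrightarrow$(c) solves, for spherical intervals, the classification problem called (D2) in \cite{Lib}, where it was solved for the polytopes. The implication (c)$\Rightarrow$(d) is a case of the combinatorial invariance conjecture. A proof of that conjecture has been announced in \cite{OAI}; we do not use it.

Here is a coincidence that the polytopes miss. With the numbering of \cite{Bou}, take
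\[
\mu=0,\quad\lambda=\varpi_2+\varpi_3\quad\text{in }A_4,\qquad\qquad
\mu'=2\varpi_4,\quad\lambda'=\varpi_2+\varpi_3\quad\text{in }B_4 .
\]
In both cases $(m_i)=(1,2,2,1)$, so the Cartan integer $c_{43}=2$ of $B_4$ is truncated to $1$. The polytopes are not isometric. Nevertheless the two intervals, of length $12$, are isomorphic, and both polynomials equal $q^2+q^3+q^4+q^5+q^6$.

The closest earlier classification is due to Burrull, Libedinsky and Villegas \cite[Theorem~C]{BLV}. They showed that thick intervals with dominant endpoints in type $\widetilde A_2$ are isomorphic exactly when certain polygons are isometric, and they constructed isomorphisms by piecewise translations. Invariance of intervals under sufficiently large translations holds in all types by work of Guilhot \cite{Gui}. For spherical intervals, Theorem~\ref{thm:main} gives the exact threshold at each wall. Far from the walls, the affine Bruhat order is governed by the quantum Bruhat graph (Lam and Shimozono \cite{LS}; see also \cite{HY}), and Schremmer \cite{Sch} extended this description to all elements. Barkley and Gaetz \cite{BG} proved that affine Weyl groups contain only finitely many isomorphism types of intervals of each length.

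In Section~\ref{sec:pres} we describe a spherical interval using Schremmer's notion of length positivity. Section~\ref{sec:iso} shows that this description depends only on the skeleton. For the converse, we study the top few ranks of the poset in Section~\ref{sec:top}, and in Section~\ref{sec:rec} we follow an arbitrary isomorphism down a chain of dominant weights. Section~\ref{sec:poly} treats the polynomial and completes the proof.

\section{Presentations of alcoves}\label{sec:pres}

From now on $\Phi$ may be reducible. For $X\subseteq S$ we write $W_X$ and $\Phi_X$ for the parabolic subgroup and subsystem, and $i\sim j$ means that $i$ and $j$ are adjacent nodes. The support of $w\in W$, or of a sum of simple roots, is the set of nodes occurring in it. The Demazure product $u*v$ is the largest element $u'v'$ with $u'\le u$ and $v'\le v$. We freely use the subword and lifting properties of the Bruhat order \cite[\S2.2]{BB}.

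Fix a dominant weight $\lambda$. A \emph{triple} is an element $t=(a,\nu,b)$ of $W\times(\lambda+\Z\Phi)\times W$. It is a \emph{presentation} of the alcove
\[
x(t)=[a|\nu|b]:=a(\nu+b^{-1}A^+).
\]
Thus $\theta(\nu)=[e|\nu|e]$. Every alcove has exactly one vertex in $\lambda+\Z\Phi$, so its presentations form a single orbit for the action $tw=(aw,w^{-1}\nu,bw)$ of $W$.

Attach to $t$ the pair of alcoves $(A,B)=(a^{-1}A^-,\ \nu+b^{-1}A^+)$. This identifies triples with pairs of alcoves up to simultaneous translation by $\Z\Phi$, and $x(t)=A^{-1}B$ in $\Wa$. Let $\chi$ be the indicator function of the negative roots, and put
\[
h_\alpha(t)=\langle\nu,\alpha^\vee\rangle+1-\chi(a\alpha)-\chi(b\alpha),\qquad h(t)=\sum_{\alpha>0}h_\alpha(t).
\]
The integer $h_\alpha(t)$ is the signed number of hyperplanes orthogonal to $\alpha$ crossed in going from $A$ to $B$. Hence $\ell(x(t))=\sum_{\alpha>0}|h_\alpha(t)|$. We call $t$ \emph{positive} if $h_\alpha(t)\ge0$ for all $\alpha>0$, or equivalently if $h(t)=\ell(x(t))$. Since $h_{-\alpha}=-h_\alpha$ and $h_\alpha(tw)=h_{w\alpha}(t)$,
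\begin{equation}\label{eq:star}
\text{if $t$ and $tw$ are positive, $\alpha>0$ and $w^{-1}\alpha<0$, then $h_\alpha(t)=0$.}
\end{equation}

A \emph{step} reflects $A$ in a hyperplane below it, or $B$ in a hyperplane above it, where the hyperplanes are oriented by the positive roots. In terms of triples, a step replaces $t$ by
\[
(as_\alpha,\ \nu+k\alpha,\ b)\ \text{ with } k\ge1-\chi(a\alpha),\qquad\text{or}\qquad (a,\ \nu+k\alpha,\ bs_\alpha)\ \text{ with } k\ge1-\chi(b\alpha),
\]
for some $\alpha>0$. After translating the alcoves involved into the dominant chamber, we have $h(t)=\ell(B)-\ell(A)$, and a step lowers $A$ or raises $B$ in the Bruhat order. So steps increase $h$ and generate a partial order $\preceq$. The same order is generated by the following moves:
\begin{enumerate}
\item[(M1)] $(a,\nu,b)\preceq(a',\nu',b')$ if $a'\le a$, $b'\le b$ and $\nu\le\nu'$;
\item[(M2)] $(a,\nu,b)\preceq(as_\alpha,\nu+\alpha,b)$ and $(a,\nu,b)\preceq(a,\nu+\alpha,bs_\alpha)$ for $\alpha>0$.
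\end{enumerate}
Indeed, a step with $k=0$ is a case of (M1), and a step with $k\ge1$ is (M2) followed by (M1). Conversely, (M2) is a step, steps with $k=0$ lower $a$ and $b$ arbitrarily, and two steps suffice to add a simple root to $\nu$.

Positivity is the length positivity of \cite{Sch} in other coordinates, and the next lemma is a form of \cite[Theorem~4.2]{Sch}. We include a proof.

\begin{lemma}\label{lem:order}
Let $t$ be a positive triple.
\begin{enumerate}
\item If $z$ covers $x(t)$, then some step takes $t$ to a positive presentation of $z$. Hence every $z\ge x(t)$ has a positive presentation $t'\succeq t$.
\item If $t\preceq t'$, then $x(t)\le x(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $z=A^{-1}rB$, where $r$ is the reflection in a hyperplane that does not separate $A$ from $B$. This hyperplane is above both alcoves or below both, so either $(A,rB)$ or $(rA,B)$ is obtained by a step. The resulting triple $t'$ presents $z$, and $h(t)<h(t')\le\ell(z)=h(t)+1$. Thus $t'$ is positive.

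(2) Translate a chain of steps from $(A,B)$ to $(A',B')$ into the dominant chamber. Then $A'\le A$ and $B\le B'$. With $x=x(t)$ and $x'=x(t')$ we get $Ax\le A'x'\le A*x'$. Also $\ell(Ax)=\ell(A)+\ell(x)$, because $t$ is positive. If $A=sA_1>A_1$ with $s$ simple, the lifting property turns $sA_1x\le s*(A_1*x')$ into $A_1x\le A_1*x'$. Induction on $\ell(A)$ gives $x\le x'$.
\end{proof}

We shall need a slightly larger class of lower endpoints. Call $(\Phi,\mu,\lambda)$ a \emph{datum} if $\lambda$ is dominant, $\mu\le\lambda$, and $(e,\mu,e)$ is positive. The last condition holds when $\mu$ is dominant. The skeleton of a datum is defined as before. Put
\[
\cI=[\theta(\mu),\theta(\lambda)],\qquad \cB=\{t:(e,\mu,e)\preceq t\preceq(e,\lambda,e)\},\qquad \cB^+=\{t\in\cB: t\text{ is positive}\}.
\]
By (M1), the upper bound in the definition of $\cB$ says only that $\nu\le\lambda$. By \eqref{eq:star}, the only positive presentation of $\theta(\lambda)$ is $(e,\lambda,e)$. Lemma~\ref{lem:order} therefore gives the following model.

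\begin{proposition}\label{prop:model}
We have $\cI=x(\cB^+)$. Two elements of $\cI$ satisfy $z\le z'$ if and only if they have presentations $t\preceq t'$ in $\cB^+$.\qed
\end{proposition}

The next lemma is immediate by induction on the number of moves. Here and below we write $\nu-\mu=\sum_i n_i\alpha_i$.

\begin{lemma}\label{lem:words}
If $(e,\mu,e)\preceq(a,\nu,b)$, there are positive roots $\gamma_1,\dots,\gamma_l$ with sum at most $\nu-\mu$ such that $a\le s_{\gamma_1}*\dots*s_{\gamma_k}$ and $b\le s_{\gamma_{k+1}}*\dots*s_{\gamma_l}$ for some $k$. In particular,
\begin{equation}\label{eq:supp}
\text{each node $i$ lies in at most $n_i$ of the two sets $\supp a$, $\supp b$.}
\end{equation}
\end{lemma}

\section{Constructing isomorphisms}\label{sec:iso}

We construct two kinds of isomorphisms. The first truncates $\lambda$ and forgets the nodes outside $I$; in type $\widetilde A_2$ it is a piecewise translation as in \cite{BLV}. The second truncates the Cartan matrix. We shall repeatedly use the formula
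\begin{equation}\label{eq:nu}
\nu_i=\lambda_i-2(m_i-n_i)+\sum_{k\ne i}c_{ik}(m_k-n_k).
\end{equation}
For $X\subseteq S$, call $t$ \emph{$X$-positive} if $h_\alpha(t)\ge0$ for all $\alpha\in\Phi_X^+$.

\begin{lemma}\label{lem:normal}
Let $t=(a,\nu,b)$ be $X$-positive with $\nu\le\lambda$. There is $u\in W_X$ such that $tu$ is $X$-positive and its weight $\tilde\nu$ satisfies $\nu\le\tilde\nu\le\lambda$ and $\tilde\nu_k\ge0$ for $k\in X$. Moreover, $tu$ is positive if and only if $t$ is.
\end{lemma}

\begin{proof}
If $k\in X$ and $\nu_k<0$, then $\nu_k=-1$ and $h_{\alpha_k}(t)=0$. As $s_k$ permutes the positive roots other than $\alpha_k$, passing to $ts_k$ affects neither kind of positivity. The new weight is $\nu+\alpha_k$. It is at most $\lambda$, because $n_k<m_k$ by \eqref{eq:nu}. Now iterate.
\end{proof}

\begin{lemma}\label{lem:walls}
Suppose that $\lambda_i\ge2m_i-1$ for all $i\notin X$. Then every $X$-positive triple in $\cB$ is positive, and two triples in $\cB^+$ presenting the same alcove lie in the same $W_X$-orbit.
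\end{lemma}

\begin{proof}
Let $t=(a,\nu,b)\in\cB$ be $X$-positive. By Lemma~\ref{lem:normal} we may assume $\nu_k\ge0$ for $k\in X$. This may take $t$ out of $\cB$, but we still have $\mu\le\nu\le\lambda$, and \eqref{eq:supp} still holds for $i\notin X$.

By \eqref{eq:nu}, $\nu_i\ge2n_i-1$ for $i\notin X$. Let $Z=\{i:\nu_i<0\}$. For $i\in Z$ we must have $\nu_i=-1$, $n_i=0<m_i$, and $n_k=m_k$ for all $k\sim i$. So no two nodes of $Z$ are adjacent. Put $s_Z=\prod_{i\in Z}s_i$. The weight $s_Z\nu=\nu+\sum_{i\in Z}\alpha_i$ is at most $\lambda$. It is dominant: only the coordinates at neighbours $k$ of $Z$ need checking, and these are at least $\lambda_k$ by \eqref{eq:nu}. Hence $\langle\nu,\alpha^\vee\rangle\ge0$ for every positive root other than the $\alpha_i$, $i\in Z$.

We claim that
\begin{equation}\label{eq:claim}
h_\alpha(t)\ge0\ \text{ for }\alpha\in\Phi^+\smallsetminus\Phi_X,\quad\text{with equality only if $\alpha=\alpha_i$ for some $i\in Z$.}
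\end{equation}
If $\supp\alpha$ contains a node $i\notin X$ with $n_i=0$, then $a\alpha$ and $b\alpha$ are positive by \eqref{eq:supp}. So $h_\alpha(t)=\langle\nu,\alpha^\vee\rangle+1$ and the claim holds. Otherwise $\supp\alpha$ avoids $Z$ and contains some $i\notin X$ with $n_i\ge1$. Then $\langle\nu,\alpha^\vee\rangle\ge2n_i-1$, while $\chi(a\alpha)+\chi(b\alpha)\le n_i$ by \eqref{eq:supp}. So $h_\alpha(t)\ge n_i\geq 1$. This proves \eqref{eq:claim} and the first assertion.

Now suppose $tw\in\cB^+$. We must show that $w\in W_X$. Let $N=\{\alpha>0:w^{-1}\alpha<0\}$ and $Y=\{i\in Z:\alpha_i\in N\}$. By \eqref{eq:star} and \eqref{eq:claim}, $N\subseteq\Phi_X\cup\{\alpha_i:i\in Y\}$. Every $\alpha\in N\cap\Phi_X$ is orthogonal to every $\alpha_i$ with $i\in Y$, since otherwise $\alpha+\alpha_i$ would be a root in $N$. It follows that $w=s_Yw'$ with $w'\in W_X$. If $i\in Y$, then $i$ lies in the supports of both $aw$ and $bw$, while $\alpha_i$ has coefficient $1$ in $w^{-1}\nu-\mu$. This contradicts \eqref{eq:supp} for $tw$. So $Y$ is empty.
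\end{proof}

\begin{proposition}\label{prop:translate}
Suppose that two data have the same set $I$, and the same integers $m_i$, $\bar\lambda_i$ and $c_{ij}$ for $i,j\in I$. Then $(a,\lambda-\gamma,b)\mapsto(a,\lambda'-\gamma,b)$ induces an isomorphism $\cI\to\cI'$.
\end{proposition}

\begin{proof}
By \eqref{eq:supp}, the triples in $\cB$ have $a,b\in W_I$, and the moves between them use only roots of $\Phi_I$. So the map is an isomorphism of posets $\cB\to\cB'$. The set $X=\{i\in I:\bar\lambda_i<2m_i-1\}$ satisfies the hypothesis of Lemma~\ref{lem:walls} for both data, and $\lambda_i=\lambda'_i$ for $i\in X$. Hence the map preserves $X$-positivity and commutes with $W_X$. Apply Lemma~\ref{lem:walls} and Proposition~\ref{prop:model}.
\end{proof}

\begin{proposition}\label{prop:flatten}
Let $(\Phi,\mu,\lambda)$ be a datum with $\Phi$ irreducible, and suppose that $c_{ij}\ge2$ and $m_i=1$. Let $\dot\Phi$ be the root system of type $A$ obtained by making this bond simple. Define $\dot\lambda$ and $\dot\mu$ by $\dot\lambda_k=\lambda_k$ and $\dot\lambda-\dot\mu=\sum_k m_k\dot\alpha_k$. Then $(\dot\Phi,\dot\mu,\dot\lambda)$ is a datum, and its interval is isomorphic to $\cI$.
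\end{proposition}

\begin{proof}
Put $X=S\smallsetminus\{i\}$ and $H=W_X$. Identify the two root lattices by $\alpha_k\leftrightarrow\dot\alpha_k$. Only $c_{ij}$ has changed, so the group $H$ and its action on the root lattice are the same for both systems. We compare in turn the three ingredients of Proposition~\ref{prop:model}.

\emph{The poset $\cB$.} In both systems, the roots in which $\alpha_i$ has coefficient $1$ form the orbit $H\alpha_i$. Indeed, such a root is $H$-conjugate to a root $\gamma$ with $(\gamma,\alpha_k)\le0$ for $k\in X$. Then $(\gamma,\gamma)\le(\gamma,\alpha_i)$, and $\gamma=\alpha_i$ because $\alpha_i$ is a shortest root. By Lemma~\ref{lem:words}, every $(a,\nu,b)\in\cB$ therefore has
\[
a,b\in\Omega:=H\cup Hs_iH,
\]
and at most $n_i\le 1$ of $a,b$ lie outside $H$. The same holds for $\dot\cB$.

The group $H\cap s_iHs_i$ is the stabilizer in $H$ of the $X$-dominant weight $\varpi_i-\alpha_i$. So it is generated by the $s_k$ with $k\in X$ not adjacent to $i$, and it commutes with $s_i$. Hence $us_iv\mapsto u\dot s_iv$ $(u,v\in H)$, together with the identity of $H$, is a well-defined bijection $\Omega\to\dot\Omega$, $a\mapsto\dot a$. In other words, two words containing $s_i$ at most once are equal in $W$ if and only if they are equal in $\dot W$. The bijection thus preserves length, support and Bruhat order.

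Define $\dot t=(\dot a,\dot\lambda-\gamma,\dot b)$ for $t=(a,\lambda-\gamma,b)$ with $a,b\in\Omega$. This commutes with the action of $H$. It respects the moves (M1), and the moves (M2) with $\alpha\in\Phi_X$. Any other move inside $\cB$ or $\dot\cB$ has $\alpha\in H\alpha_i$ and starts at a triple with $n_i=0$, so with $a,b\in H$. Such moves are respected too. Therefore $t\mapsto\dot t$ is an isomorphism $\cB\to\dot\cB$.

\emph{Positivity.} For $\alpha\in\Phi_X^+$ we have $h_\alpha(t)=h_\alpha(\dot t)$, since $\chi(a\alpha)$ records whether $as_\alpha<a$. So let $t\in\cB$ be $X$-positive. Applying Lemma~\ref{lem:normal} to $t$ and $\dot t$, with the same $u\in H$, we may assume that $\nu_k=\dot\nu_k\ge0$ for $k\in X$.

If $n_i=1$, then $\nu$ and $\dot\nu$ are dominant by \eqref{eq:nu}. One of $a,b$ lies in $H$ and so keeps the roots of $\Phi^+\smallsetminus\Phi_X$ positive. Thus $t$ and $\dot t$ are both positive.

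If $n_i=0$, then $h_\alpha(t)=\langle\nu,\alpha^\vee\rangle+1$ for $\alpha\in\Phi^+\smallsetminus\Phi_X$, and likewise for $\dot t$. By \eqref{eq:nu}, $\nu_i\ge\dot\nu_i\ge-2$, and $\nu_i=-2$ if and only if $\dot\nu_i=-2$. In that case neither triple is positive. Otherwise both are. This is clear in type $A$, and it is clear for $t$ if $\nu_i\ge0$. If $\nu_i=-1$, then \eqref{eq:nu} gives first $n_j=m_j$ and then $\nu_j\ge1$. Every positive coroot $\alpha^\vee=\sum r_k\alpha_k^\vee$ satisfies $r_i\le r_j+1$, as one sees from the lists of roots in types $B$, $C$, $F_4$, $G_2$ \cite[Planches]{Bou}; note that $\alpha_i^\vee$ is the long coroot of the bond. So $\langle\nu,\alpha^\vee\rangle\ge r_j-r_i\ge-1$, as required. In particular, $(e,\dot\mu,e)$ is positive.

\emph{Equality of alcoves.} Let $t=(a,\nu,b)$ and $t'=(a',\nu',b')$ in $\cB^+$ present the same alcove. Normalize both by Lemma~\ref{lem:normal} and write $t'=tw$. If $w\in H$, then $\dot t'=\dot tw$. Suppose $w\notin H$ and, by symmetry, $b\in H$. Then successively $b'\notin H$, $a'\in H$ and $a\notin H$. So $n_i=n_i'=1$. The weights $\nu,\nu'$ are therefore dominant, hence equal, and
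\[
w=a^{-1}a'=b^{-1}b'\in\Omega,\qquad \supp w\subseteq\{k:\nu_k=0\}=\{k:\dot\nu_k=0\},
\]
the last equality by \eqref{eq:nu}. Hence $\dot t'=\dot t\dot w$. The same argument works with the two systems exchanged.
\end{proof}

\begin{theorem}\label{thm:if}
Data with isomorphic skeletons have isomorphic intervals.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:translate} we may assume $I=S$ and $I'=S'$. Each interval is then a product over the components of the Dynkin diagram, so we may assume that both systems are irreducible. If $c_{ij}\ne\bar c_{ij}$, then $m_i=1$ and $c_{ij}\geq2$, and Proposition~\ref{prop:flatten} applies without changing the skeleton. So we may assume $c_{ij}=\bar c_{ij}$ in both data. Now apply Proposition~\ref{prop:translate} again.
\end{proof}

\section{The top of a spherical interval}\label{sec:top}

In this section and the next, $\mu$ and $\mu'$ are dominant and $\varphi:\cI\to\cI'$ is a poset isomorphism. Put $y=\theta(\lambda)$ and $I^+=\{i\in I:\lambda_i>0\}$, and abbreviate $[a|b]=[a|\lambda|b]$. Every component of $I$ meets $I^+$: if $\gamma$ is the part of $\beta$ supported on it, then $(\lambda,\gamma)=(\mu,\gamma)+(\gamma,\gamma)>0$.

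The \emph{depth} of $z\in\cI$ is $\ell(y)-\ell(z)$. If $(a,\lambda-\gamma,b)$ is a positive presentation of $z$, the depth equals
\begin{equation}\label{eq:depth}
\ell(a)+2\hgt(\gamma)+\ell(b).
\end{equation}
In particular, $\cI$ has length $2\hgt(\beta)$. The explicit computations below rest on three observations, valid for dominant $\nu\le\lambda$.
\begin{itemize}
\item The triple $(a,\nu,b)$ is positive unless some positive root orthogonal to $\nu$ is made negative by both $a$ and $b$.
\item It lies in $\cB$ if $a$ and $b$ are products of reflections whose positive roots add up to at most $\nu-\mu$.
\item We have $[a|\nu|b]=[a'|\nu|b']$ if and only if $(a',b')=(aw,bw)$ with $w\nu=\nu$.
\end{itemize}
By Proposition~\ref{prop:model}, exchanging $a$ and $b$ is an automorphism of $\cI$. We call it the \emph{mirror}.

By \eqref{eq:depth}, the coatoms of $\cI$ are
\[
L_i=[s_i|e],\qquad R_i=[e|s_i]\qquad(i\in I).
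\]
We say that these two have \emph{label} $i$. They coincide if $i\notin I^+$. Otherwise they are distinct, and we call them \emph{twins}. Let $\cC_J$ be the set of coatoms with label in $J$. The \emph{support} of $z\in\cI$ is the set of labels of the coatoms above it. Two distinct coatoms are \emph{linked} if they have at least two common lower covers in $\cI$.

\begin{lemma}\label{lem:coatoms}
\begin{enumerate}
\item If $(a,\lambda-\gamma,b)$ is a positive presentation of $z\in\cI$, the coatoms above $z$ are the $L_i$ with $i\in\supp a\cup\supp\gamma$ and the $R_i$ with $i\in\supp b\cup\supp\gamma$.
\item The common lower covers of twins $L_i,R_i$ are $\theta(\lambda-\alpha_i)$ and, if $m_i\ge2$, also $[s_i|s_i]$. These two coincide exactly when $\lambda_i=1$.
\item The linked pairs are $\{L_i,L_j\}$ and $\{R_i,R_j\}$ for $i\sim j$, and $\{L_i,R_i\}$ for $\bar\lambda_i\ge2$.
\end{enumerate}
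\end{lemma}

\begin{proof}
Along a chain of moves ending at weight $\lambda$, the set $\supp a\cup\supp\gamma$ can only shrink. Conversely, if it contains $i$, then (M1) and (M2) lead to $(s_i,\lambda,e)$. So (1) follows from Lemma~\ref{lem:order} and the mirror. The elements of depth two are $\theta(\lambda-\alpha_i)$ for $i\in I^+$, and those presented by triples $(a,\lambda,b)\in\cB^+$ with $\ell(a)+\ell(b)=2$. Applying (1) to this list gives (2) and (3).
\end{proof}

We next show that $\varphi$ sends certain elements $\theta(\nu)$ to elements of the same kind. A \emph{multiplication with label $i$} is one of the two involutions $[a|\nu|b]\mapsto[s_ia|\nu|b]$ and $[a|\nu|b]\mapsto[a|\nu|s_ib]$. These are left and right multiplication by simple reflections of $\Wa$. For dominant $\nu$, the alcoves $[a|\nu|b]$ form a double coset with maximum $\theta(\nu)$. So an alcove is lowered by all multiplications if and only if it is $\theta(\nu)$ for a dominant $\nu\in\lambda+\Z\Phi$.

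The next lemma records properties of multiplications viewed as special matchings, in the sense of \cite{BCM}. Let $\at(w)$ be the number of atoms of $[w,y]$.

\begin{lemma}\label{lem:mult}
Let $w\le y$, and let $s$ be a multiplication with $sw>w$.
\begin{enumerate}
\item If $z\in[w,y]$ and $z\not\ge sw$, then $sz>z$ and $z\le sy$.
\item $\at(w)\le\at(sw)+1$.
\item If an atom $u$ of $[w,y]$ is not below $sy$, then $|[w,y]|=2\,|[u,y]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the lifting property, $s$ permutes $[w,y]$. On this interval, $sz>z$ implies $z\le sy$, and $sz<z$ implies $z\ge sw$. This gives (1). It also shows that $s$ maps the atoms other than $sw$ to atoms of $[sw,y]$, which gives (2). In (3) we must have $u=sw$, and $[u,y]$ is then exactly the half of $[w,y]$ that $s$ lowers.
\end{proof}

A \emph{bridge} is a path $J\subseteq I$ with at least two nodes which meets $I^+$ exactly in its two ends. For a bridge put $\alpha_J=\sum_{j\in J}\alpha_j$. The weight $\lambda-\alpha_J$ is dominant and at least $\mu$.

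\begin{lemma}\label{lem:bridge}
If $J$ is a bridge, then $\varphi(\theta(\lambda-\alpha_J))=\theta(\nu')$ for a dominant $\nu'$ with $\mu'\le\nu'\le\lambda'$. If $|J|=2$, then $\nu'=\lambda'-\alpha'_{J'}$ for a bridge $J'$ with two nodes, and $\varphi(\cC_J)=\cC'_{J'}$.
\end{lemma}

\begin{proof}
Let $n=|J|$. By Theorem~\ref{thm:if}, $[\theta(\lambda-\alpha_J),y]$ is isomorphic to the interval $[\theta(0),\theta(\vartheta)]$ in type $A_n$, where $\vartheta$ is the highest root. In that interval, every element $z\ne\theta(0)$ lies in the double coset of the top. So $\at(z)$ is at most the depth of $z$, by Lemma~\ref{lem:mult}(2).

On the other hand, for $\alpha>0$ in $A_n$ the triples $(s_\alpha,\alpha,e)$ and $(e,\alpha,s_\alpha)$ are positive, and $\ell(s_\alpha)=2\hgt(\alpha)-1$. They present covers of $\theta(0)$. These covers are distinct, since their vertices in the root lattice are $-\alpha$ and $\alpha$. Thus $\at(\theta(0))\ge n(n+1)>2n$, and $2n$ is the depth of $\theta(0)$.

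By Lemma~\ref{lem:mult}(2) applied in $\cI'$, no multiplication raises $\varphi(\theta(\lambda-\alpha_J))$. This proves the first assertion. If $n=2$, then $\lambda'-\nu'$ has height two, and $[\theta(\nu'),y']$ has four coatoms, some of them linked. Lemma~\ref{lem:coatoms} gives the second assertion.
\end{proof}

A \emph{triangle} on three coatoms is an element of depth three lying below all of them.

\begin{lemma}\label{lem:twins}
Let $p\in I^+$ have a neighbour in $I\smallsetminus I^+$, and suppose that $\lambda_p\ge2$ or $m_p=1$. Then $\varphi(L_p)$ and $\varphi(R_p)$ are twins.
\end{lemma}

\begin{proof}
Consider coatoms $\kappa\ne\kappa'$, both linked to a coatom $\kappa''$, and a common lower cover $z$ of $\kappa,\kappa'$. We claim that if $\kappa$ and $\kappa'$ have different labels, then:
\begin{enumerate}
\item[($\ast$)] some two distinct triangles on $\kappa,\kappa',\kappa''$ lie below $z$ and have a common upper cover other than $z$.
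\end{enumerate}
Up to the mirror and the exchange of $\kappa,\kappa'$, we have $\kappa=L_i$ and $\kappa''=L_j$ with $i\sim j$. Let $k\ne i$ be the label of $\kappa'$. Either $\kappa'=L_k$ with $k\sim j$, or $\kappa'=R_k\ne L_k$. In the latter case, either $k\sim j$ and $\lambda_j=0$, or $k=j$ and $\bar\lambda_j\ge2$. The following table lists all possibilities for $z$ and proves the claim.
\[
\begin{array}{l|c|cc|c}
\text{case}&z&\multicolumn{2}{c|}{\text{triangles}}&\text{other cover}\\ \hline
\kappa'=L_k&[s_is_k|e]&[s_is_js_k|e]&[s_js_is_k|e]&[s_js_k|e]\\
\kappa'=R_k\neq L_k&[s_i|s_k]&[s_is_j|s_k]&[s_js_i|s_k]&[s_j|s_k]\\
\kappa'=R_j,\ \lambda_i=0&[e|s_is_j]&[s_j|s_is_j]&[e|\lambda-\alpha_j|s_i]&[s_j|s_i]
\end{array}
\]

Since the claim holds in $\cI'$, it suffices to show that ($\ast$) fails for $\kappa=L_p$, $\kappa'=R_p$ and suitable $\kappa''$, $z$. By Proposition~\ref{prop:translate} we may assume $\lambda_p\ge2$, so that $\nu=\lambda-\alpha_p$ is dominant. Take $z=\theta(\nu)$ and $\kappa''=L_j=R_j$, where $j$ is the given neighbour. The only triangles below $z$ are $[s_j|\nu|e]$ and $[e|\nu|s_j]$. By Lemma~\ref{lem:order}(1), the upper covers of the first are $z$, $[s_js_p|e]$ and $[s_j|s_p]=[e|s_ps_j]$. Those of the second are $z$, $[e|s_js_p]$ and $[s_p|s_j]=[s_ps_j|e]$. Only $z$ is common to both lists.
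\end{proof}

\section{Recovery of the skeleton from the interval}\label{sec:rec}

We first show that $\varphi$ induces a bijection of nodes, apart from a small exception, and then that this bijection is an isomorphism of skeletons.

\begin{proposition}\label{prop:labels}
Suppose that $I$ and $I'$ are connected and have at least two nodes. Then there is a bijection $\pi:I\to I'$ with $\varphi(\cC_{\{i\}})=\cC'_{\{\pi i\}}$ for all $i$, or else the two skeletons are isomorphic.
\end{proposition}

\begin{proof}
A bijection $\pi$ exists as soon as $\varphi$ and $\varphi^{-1}$ send twins to twins.

\emph{Case 1: $I=I^+$ has two nodes.} By Lemma~\ref{lem:bridge}, the same holds for $I'$, and $\varphi$ matches the two bridge subintervals. Considering the linked pairs of those subintervals, we see that $\varphi$ respects the partition $\{L_1,L_2\}$, $\{R_1,R_2\}$. Suppose that $\varphi$ does not preserve twins. Then $\varphi$ and $\varphi^{-1}$ send both pairs of twins to unlinked pairs, so $\bar\lambda=\bar\lambda'=(1,1)$.

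We list the skeletons with this property. If $m_i\ge2$, then $\lambda_i=1$, and $\mu_i\ge0$ reads $c_{ij}m_j\ge2m_i-1$. If both $m_i\ge2$, then $\lambda=\rho$, and the $m_i$ are at most the root coordinates of $\rho$. This leaves $m=(1,1)$ and, in type $G_2$, the cases $m=(2,1),(3,2),(5,3)$. These have different heights, so the length of $\cI$ determines the skeleton.

In the remaining cases neither interval is as in Case~1, and by symmetry it suffices to treat $\varphi$.

\emph{Case 2: $|I^+|\ge2$ and $|I|\ge3$.} Each $p\in I^+$ is an end of a bridge $J$. If $|J|\ge3$, apply Lemma~\ref{lem:twins} to the restriction of $\varphi$ to $[\theta(\lambda-\alpha_J),y]$, whose image is spherical by Lemma~\ref{lem:bridge}.

If $|J|=2$, then $\varphi(\cC_J)=\cC'_{J'}$ consists of two pairs of twins. So it is enough to treat one node of $J$. Choose $r\in J$ with a neighbour $k\in I\smallsetminus J$. If $k\in I^+$, then $\{r,k\}$ is also a bridge. In that case $\varphi(\cC_{\{r\}})=\varphi(\cC_J)\cap\varphi(\cC_{\{r,k\}})$ is a pair of twins. If $k\notin I^+$, then $\varphi(L_k)$ is linked to both $\varphi(L_r)$ and $\varphi(R_r)$. Its label lies outside $J'$ and is adjacent to at most one node of $J'$, because the diagram is a tree. Again $\varphi(L_r)$ and $\varphi(R_r)$ are twins.

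\emph{Case 3: $I^+=\{p\}$.} Case~2 applied to $\varphi^{-1}$ shows that $|I'^+|=1$. By Lemma~\ref{lem:twins} we may assume $\lambda_p=1$. Let $j\in I$ be a neighbour of $p$. The coatoms $L_p,R_p$ are not linked, and both are linked to $L_j$. Since $\lambda-\alpha_p=s_p\lambda$, formula \eqref{eq:depth} and Lemma~\ref{lem:coatoms}(1) leave at most three triangles on them:
\[
[s_ps_j|s_p]=[s_p|s_ps_j],\qquad [s_js_p|s_p]=[s_j|\lambda-\alpha_p|e],\qquad [s_p|s_js_p]=[e|\lambda-\alpha_p|s_j].
\]
Suppose that $\varphi(L_p)$ and $\varphi(R_p)$ are not twins. Neither is the twin of $\varphi(L_j)$: as $|I'^+|=1$, a third coatom linked to one of the twins of $\cI'$ is linked to both. So the three images have distinct labels forming a path, and at most one of these labels is in $I'^+$. Up to the mirror, all three images are of the form $L'_k$. The four Coxeter elements $a$ of the path then give four triangles $[a|e]$ on them, a contradiction.
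\end{proof}

\begin{proposition}\label{prop:recover}
If $I=I'$ and $\varphi$ preserves the labels of coatoms, then the two skeletons are equal.
\end{proposition}

\begin{proof}
We argue by induction on the length of $\cI$. By Lemma~\ref{lem:coatoms}, $I^+=I'^+$, the two adjacency relations on $I$ agree, and $\varphi$ preserves supports. By Proposition~\ref{prop:translate}, whose isomorphisms preserve labels, we may assume that $I=S=S'$ and that in both data
\begin{equation}\label{eq:norm}
\lambda_i=1\ \Longrightarrow\ m_i\ge2.
\end{equation}
If $I$ is disconnected, $\varphi$ matches the factors corresponding to its components, and induction applies. If $I=\{i\}$, the length determines $m_i$, and $\bar\lambda_i=2m_i-1$. So let $I$ be connected with at least two nodes.

\emph{Step 1: the bonds agree, up to direction.} For $i\sim j$, let $d_{ij}$ be the largest depth of an element $z\in\cI$ lying below no coatoms other than $L_i$ and $L_j$. Using $R_i,R_j$ instead gives the same number, by the mirror. Since $\varphi$ preserves links, $d_{ij}=d'_{ij}$.

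Let $(a,\lambda-\gamma,b)\in\cB^+$ present such an element $z$. By Lemma~\ref{lem:coatoms}(1), the supports of $\gamma$ and $b$ avoid $I^+$. So $(\lambda,\gamma)=0$. Since $z\le y$ forces $\|\lambda-\gamma\|\le\|\lambda\|$, we get $\gamma=0$. Thus $z=[ab^{-1}|e]$ with $ab^{-1}\in W_{\{i,j\}}$, and the depth of $z$ is $\ell(ab^{-1})$.

Say $c_{ij}\ge c_{ji}$. If $\bar c_{ij}=1$, then $d_{ij}\le3$: either the bond is simple, or $ab^{-1}$ lies in the set $\Omega$ from the proof of Proposition~\ref{prop:flatten}. If $\bar c_{ij}=2$, the element $[s_is_{\alpha_i+\alpha_j}|e]$ shows that $d_{ij}=4$. If $\bar c_{ij}=3$, the element $[s_{2\alpha_i+\alpha_j}|e]$ shows that $d_{ij}\ge5$. Therefore
\begin{equation}\label{eq:bonds}
\{\bar c_{ij},\bar c_{ji}\}=\{\bar c'_{ij},\bar c'_{ji}\}.
\end{equation}

In Steps~2 and~3 we find a set $J$, a single node or a bridge, such that $\nu=\lambda-\alpha_J$ and $\nu'=\lambda'-\alpha'_J$ are dominant and $\varphi$ restricts to a label-preserving isomorphism
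\begin{equation}\label{eq:lower}
[\theta(\mu),\theta(\nu)]\longrightarrow[\theta(\mu'),\theta(\nu')].
\end{equation}
The coatoms $[s_j|\nu|e]$ and $[e|\nu|s_j]$ of the smaller interval have support $J\cup\{j\}$ in $\cI$. So once $\varphi(\theta(\nu))=\theta(\nu')$, each label outside $J$ is preserved, and labels in $J$ go to labels in $J$.

\emph{Step 2: descent along a simple root.} Suppose $\lambda_i\ge2$, and take $J=\{i\}$. Choose $j\sim i$. The element $\theta(\nu)$ has at most two lower covers in $\cI$ with $j$ in their support. If $m_i'\ge2$, the element $[s_i|s_i]$ of $\cI'$ has at least three, namely
\[
[s_js_i|s_i],\qquad[s_is_j|s_i],\qquad[s_i|s_js_i].
\]
By Lemma~\ref{lem:coatoms}(2) and \eqref{eq:norm}, it follows that $\lambda'_i\ge2$ and $\varphi(\theta(\nu))=\theta(\nu')$. This gives \eqref{eq:lower}. By symmetry, $\lambda_i\ge2$ if and only if $\lambda_i'\ge2$.

\emph{Step 3: descent along a bridge.} Suppose that $\lambda_i=\lambda_i'\le1$ for all $i$, and that $|I^+|\ge2$. Let $J$ be a bridge, with ends $p$ and $r$. By Lemma~\ref{lem:bridge}, $\varphi(\theta(\nu))=\theta(\lambda'-\gamma)$, where $\gamma$ has support $J$ and height $|J|$. So $\varphi(\theta(\nu))=\theta(\nu')$.

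Let $u$ be a coatom of $[\theta(\mu),\theta(\nu)]$ with label $j\in J$. Using the mirror, assume $u=[s_j|\nu|e]$. We have $\varphi(u)=s\theta(\nu')$ for a multiplication $s$ with some label $l\in J$, and we must show that $l=j$. By Lemma~\ref{lem:mult}(1),
\begin{equation}\label{eq:test}
u\le w\le y\ \text{ and }\ w\not\ge\theta(\nu)\quad\Longrightarrow\quad s\varphi(w)>\varphi(w)\ \text{ and }\ \varphi(w)\le sy'.
\end{equation}

Suppose first that $j$ is an interior node of $J$, with neighbours $i,k\in J$. Put $v=s_js_is_ks_j$ and $w=[v|e]$. Three moves (M2), followed by (M1), show that $u\le w$.

We check that $w\not\ge\theta(\nu)$. Every presentation $(a,\,\cdot\,,b)$ of $w$ has $ab^{-1}=v$. If $w\ge\theta(\nu)$, then by Lemmas~\ref{lem:order} and~\ref{lem:words}, $v$ lies below a Demazure product of reflections $s_\gamma$, where the roots $\gamma$ are sums of simple roots along disjoint subpaths of $J$. Each $s_\gamma$ has a palindromic word whose middle letter corresponds to a shortest simple root of the subpath, the other letters being placed outwards in order of their distance from that node. In the concatenation of these words, $s_j$ occurs at most twice, and at most one of $s_i,s_k$ occurs in between. So neither of the reduced words $s_js_is_ks_j$ and $s_js_ks_is_j$ of $v$ is a subword, a contradiction.

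By \eqref{eq:test}, $l\in\{i,j,k\}$. The interval $[w,y]$ lies in the coset $Wy$ and is dual to $[e,v]$, so it has $14$ elements. Its atom $[s_js_ks_j|e]$ does not have $i$ in its support, and the interval from this atom to $y$ has $6$ elements. If $l=i$, Lemma~\ref{lem:mult}(3) applied to $\varphi(w)$ would give $14=12$. Similarly $l\ne k$, and so $l=j$.

Now let $j=p$ be an end of $J$. The previous case, applied to $\varphi^{-1}$, shows that $l\in\{p,r\}$. Let $k$ be the neighbour of $p$ in $J$, and put
\[
w_1=[s_ps_k|s_p],\qquad w_2=[s_p|s_ps_k].
\]
Both lie above $u$, by (M2) and (M1). No positive root is made negative by both $s_ps_k$ and $s_p$. So by \eqref{eq:star}, every positive presentation of $w_1$ has the form $(s_ps_kg,\lambda,s_pg)$ with $g\lambda=\lambda$. The node $p$ occurs in both supports, so $w_1\not\ge\theta(\nu)$ by \eqref{eq:supp}. The same holds for $w_2$. By \eqref{eq:test}, one coatom with label $l$ lies above both $w_1$ and $w_2$. But $w_1\not\le R_r$ and $w_2\not\le L_r$. Hence $l=p$, and \eqref{eq:lower} preserves labels.

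\emph{Step 4: the induction.} Suppose that Step~2 or Step~3 applies. By induction, the two intervals in \eqref{eq:lower} have equal skeletons. Hence $m_i=m_i'$ for all $i$.

If $\lambda_i\le1$ or $m_i=1$, then clearly $\bar\lambda_i=\bar\lambda_i'$. Otherwise apply Step~2 at the node $i$. We have $\bar\lambda_i=2+\min(\nu_i,2m_i-3)$, and this number is determined by the smaller skeleton. So $\bar\lambda=\bar\lambda'$.

By \eqref{eq:bonds}, it remains to exclude that $\bar c_{ij}\ge2$ and $\bar c'_{ji}\ge2$ for some $i\sim j$. In that case $m_i,m_j\ge2$ and $c'_{ij}=c_{ji}=1$. Equality of the smaller skeletons forces $\alpha_i$ and $\alpha_j$ to have coefficient $1$ in $\nu-\mu$. So we are in Step~3, with $i,j\in J$. Then
\[
\nu_i=\sum_{k\in J,\ k\sim i}(c_{ik}-1)>0,
\]
whereas $\nu_i'=0$ because $\alpha'_i$ is long. This contradicts the equality of the smaller skeletons.

\emph{Step 5: fundamental weights.} In the remaining case, $\lambda=\varpi_p$ and $\lambda'=\varpi_p'$, with $m_p,m'_p\ge2$ and $I=S$. We also know that $\hgt\beta=\hgt\beta'$. We use the tables of \cite[Planches]{Bou}.

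The weight $\varpi_p$ is not minuscule, so $\Phi$ is not of type $A$. In types $B$, $C$, $D$, the dominant weights below $\varpi_p$ are among $0$ and the $\varpi_r$ with $r\le p$, and $m_1>0$ forces $\mu=0$. The condition $m_p\ge2$ excludes $B_2$, and forces $\mu=0$ in $G_2$. In $F_4$ the possible $\beta$ are
\[
\varpi_1,\quad \varpi_4,\quad \varpi_3,\quad \varpi_3-\varpi_4,\quad \varpi_2,\quad \varpi_2-\varpi_4,\quad \varpi_2-\varpi_1,\quad \varpi_2-\varpi_3,
\]
of heights $11,8,15,7,21,13,10,6$. In all these cases the short node $i$ of a multiple bond has $m_i\ge2$. So \eqref{eq:bonds} shows that the Cartan matrices of $\Phi$ and $\Phi'$ are equal or transposed.

This settles type $D$. The heights of $\varpi_p$ in $B_n$ and in $C_n$ differ by $p/2$, for $p<n$. The eight heights in $F_4$ are distinct, and so are the heights $3$ and $5$ in $G_2$. This settles the types that are not simply laced.

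In type $E$ we must show that $\mu$ is determined by its height and its class modulo $\Z\Phi$. Let $\vartheta$ be the highest root. Since $I=S$, we have $\langle\mu,\vartheta^\vee\rangle<\langle\varpi_p,\vartheta^\vee\rangle$. So $\langle\mu,\vartheta^\vee\rangle$ is at most $2$, $3$, $5$ in $E_6$, $E_7$, $E_8$ respectively. The dominant weights satisfying this bound have the following heights, with one entry for each weight.
\[
\begin{array}{l|l}
E_6\text{, root lattice}&0,\,11,\,16\\
E_6\text{, each other class}&8,\,15,\,16\\
E_7\text{, heights doubled}&0,\,27,\,34,\,49,\,52,\,54,\,61,\,66,\,75,\,76,\,79,\,81\\
E_8&0,\,29,\,46,\,57,\,58,\,68,\,75,\,84,\,86,\,91,\,92,\,97,\,103,\,110,\,114
\end{array}
\]
No row has a repetition, so $\mu=\mu'$.
\end{proof}

\begin{theorem}\label{thm:onlyif}
Isomorphic spherical intervals have isomorphic skeletons.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:translate} we may assume $I=S$ and $I'=S'$. Then $\cI$ is a product of spherical intervals indexed by the components $E$ of $I$. The factor for $E$ is the set of elements with support in $E$.

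Let $|E|\ge2$. The coatoms $L_i$, $i\in E$, are connected by links, and so are the $R_i$. Linked coatoms have labels in the same component. If $E\not\subseteq I^+$, the two families meet. Otherwise any edge of $E$ is a bridge, and Lemma~\ref{lem:bridge} applies to it. In both cases $\varphi(\cC_E)\subseteq\cC'_{E'}$ for a single component $E'$, and $|E'|\ge2$ because $|\cC_E|\ge3$. By symmetry this inclusion is an equality, so $\varphi$ matches the two factors. Their skeletons are isomorphic by Propositions~\ref{prop:labels} and~\ref{prop:recover}.

The remaining coatoms belong to isolated nodes, two for each node. So $I$ and $I'$ have equally many isolated nodes. Such a node has $\bar\lambda_i=2m_i-1$, and its twins are linked exactly when $m_i\ge2$. In that case $\varphi$ carries its factor, of length $2m_i$, onto the factor of an isolated node of $I'$. The same holds for $\varphi^{-1}$, and all other isolated nodes have $m_i=1$.
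\end{proof}

\section{The polynomial and the proof of the main theorem}\label{sec:poly}

The polynomial depends on even less than the skeleton: one may truncate at $m_i$ instead of $2m_i-1$. For $\lambda$ this threshold appears in \cite[Proposition~1]{Lib}. It applies equally to the Cartan integers.

\begin{proposition}\label{prop:poly}
The polynomial $K^\Phi_{\lambda\mu}(q)$ depends only on the integers $m_i$, $\min(\lambda_i,m_i)$ and $\min(c_{ij},m_i)$, for $i,j\in I$.
\end{proposition}

\begin{proof}
By \eqref{eq:K} and Weyl's character formula, $K^\Phi_{\lambda\mu}(q)$ is the coefficient of $e^{-\beta}$ in
\[
e^{-\lambda}\operatorname{ch}V(\lambda)\prod_{\alpha>0}\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}.
\]
So it is determined by the dimensions of $\mathfrak n^-_{-\gamma}$ and $V(\lambda)_{\lambda-\gamma}$ for $0\le\gamma\le\beta$. The Lie algebra $\mathfrak n^-$ has generators $f_i$ and defining relations $(\operatorname{ad}f_i)^{c_{ij}+1}f_j=0$. The module $V(\lambda)$ is the quotient of $U(\mathfrak n^-)$ by the left ideal generated by the $f_i^{\lambda_i+1}$ \cite[Theorem~9.11 and Corollary~10.4]{Kac}. In degrees at most $\beta$, only the $f_i$ with $i\in I$ occur. The only relations in these degrees are those with $c_{ij}<m_i$, respectively $\lambda_i<m_i$.
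\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (b) and (c) is given by Theorems~\ref{thm:if} and~\ref{thm:onlyif}. Since $m_i\le2m_i-1$ for $i\in I$, Proposition~\ref{prop:poly} shows that (b) implies (d).

It remains to compare (a) and (b). A polytope is a point exactly when $I$ is empty, so assume that $I$ and $I'$ are nonempty. By \cite[Theorem~3]{Lib}, the polytopes are isometric if and only if some bijection $I\to I'$ preserves
\begin{itemize}
\item the Gram matrix of the simple roots,
\item the integers $m_i$, and
\item the set of nodes where $\delta_i=2m_i-1-\lambda_i$ is positive, together with the values of $\delta_i$ there.
\end{itemize}
Given the second condition, the third says that the bijection preserves the $\bar\lambda_i$. The Gram matrix determines the $c_{ij}$, so (a) implies (b). Conversely, under either hypothesis in the last sentence of the theorem we have $\bar c_{ij}=c_{ij}$ on $I$, and these integers determine the Gram matrix because long roots have length $\sqrt2$. Then (b) implies (a).
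\end{proof}

In general neither outer implication can be reversed. The example in the introduction satisfies (b) but not (a). For the other, take $B_2$ and $G_2$ with $\beta=2\alpha_i+\alpha_j$, where $\alpha_i$ is the short simple root, and with $\mu$ far from the walls. The polynomials agree by Proposition~\ref{prop:poly}. The intervals are not isomorphic, since $\bar c_{ij}$ equals $2$ and $3$ respectively.

\section{Open problems}

Combined with the result announced in \cite{OAI}, Theorem~\ref{thm:if} implies that the skeleton determines the Kazhdan--Lusztig polynomials of all pairs of elements of $\cI$. We have proved this directly only for the two endpoints. It would be interesting to have a formula for all of these polynomials in terms of the poset $\cB^+$.

A second problem is to remove the condition that the endpoints be maximal in their double cosets. Lemma~\ref{lem:order} describes every interval of $\Wa$ by triples. Our reconstruction, however, relies on the small and explicit set of lower covers of $\theta(\lambda)$, and we do not know what should replace the skeleton in general.

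\end{document}
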